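\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ups}{\mathfrak{U}_{ps}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\plog}{plog}

\title[Cyclic subgroup separability of graph products]{A short proof that graph products preserve cyclic subgroup separability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Berlai and Ferov proved that a graph product of cyclic subgroup separable groups is cyclic subgroup separable. We give a short proof that starts from the defining presentation and rests on one explicit representation over $\Z[t]$. It needs no amalgamated products, no normal form theorem and no induction on the graph. The same representation also yields the pro-$p$ version of their theorem.
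\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Separability measures how much of a group can be seen in its finite quotients. A subgroup $C$ of a group $G$ is \emph{separable} if every $h\in G\setminus C$ stays outside the image of $C$ in some finite quotient of $G$. When the trivial subgroup is separable, $G$ is \emph{residually finite}. When all cyclic subgroups are separable, the trivial one included, $G$ is \emph{cyclic subgroup separable}, or CSS.

We are interested in how this property behaves under Green's graph products \cite{green}. Take a simplicial graph $\Gamma$, finite or not, with a \emph{vertex group} $G_v$ at each vertex $v$. The \emph{graph product} is obtained from the free product of the $G_v$ by making $G_u$ commute with $G_v$ whenever $u$ and $v$ are adjacent.

Green showed that graph products preserve residual finiteness \cite{green}, and Hsu and Wise gave another proof using Coxeter groups \cite{hsuwise}. The class of CSS groups is closed under direct products by work of Stebe \cite{stebe}, and under amalgamation over a common retract by work of Allenby and Gregorac \cite{allenby}, refined by Bobrovskii and Sokolov \cite{bobr}. Berlai and Ferov \cite[Theorem A]{bf} then obtained the following.

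\begin{thmx}\label{thm:A}
Every graph product of CSS groups is CSS.
\end{thmx}

Their proof is an induction on the graph. At each stage the group is either a direct product or an amalgam over a retract, and in the second case the theorem of Bobrovskii and Sokolov is applied. Minasyan's theorem on virtual retractions onto cyclic subgroups of graph products also passes through such amalgams \cite{minasyan}. We know of no other proof of Theorem~\ref{thm:A}; see \cite{hwy} for a recent list of the properties that graph products preserve.

The proof given here uses none of these results, and it reproves the theorems of Green and Stebe along the way. In a residually finite group, separability of $\langle g\rangle$ can be pulled back along a homomorphism under which $g$ keeps infinite order (Lemma~\ref{lem:pullback}). If some projection of $g$ to a vertex group has infinite order, we use that projection. Otherwise a power of $g$ lies in the kernel $K$ of all the projections. We show that each non-trivial element of $K$ is sent, by a representation of the whole group, to an integer matrix $I+B$ with $B\neq0$ and $B^2=0$. The powers of this matrix are $I+nB$, and they are separated from all other matrices by congruences.

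\smallskip
The method also gives the pro-$p$ theorem of \cite{bf}. Its terminology is recalled in Sections~\ref{sec:roots} and~\ref{sec:prop}.

\begin{thmx}\label{thm:B}
Let $p$ be a prime. Every graph product of $p$-CSS groups in the class $\Ups$ is a $p$-CSS group in $\Ups$.
\end{thmx}

Several ideas below have a history. Our representation is modelled on the Tits representation of a Coxeter group \cite[Chapter V, \S4]{bourbaki}. Twisting representations of the factors by an indeterminate and then comparing degrees is the classical way to prove linearity of free products \cite{shalen, wehrfritz}. Berlai and de la Nuez \cite{bdn} extended it to graph products of arbitrary linear groups. Their construction is the closest to ours; we need only regular representations, and a positivity argument replaces their analysis of traces. Passing to the first non-zero term of an expansion goes back to Magnus \cite{magnus}. Metaftsis and Raptis \cite{mr} used integer matrices to separate cyclic subgroups of right-angled Artin groups, and for finite graphs and countable vertex groups $K$ is known to embed in such a group \cite{kim, lp}. Finally, Lemma~\ref{lem:pullback} is of a standard kind: compare the use of restricted topologies in \cite[Section 5]{bf}, credited there to Minasyan, and \cite[Lemma 3.2(ii)]{minasyan}.

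\smallskip
Section~\ref{sec:top} contains two lemmas on the profinite topology, Section~\ref{sec:gp} constructs the representation, and Section~\ref{sec:profinite} deduces Theorem~\ref{thm:A}. Sections~\ref{sec:roots} and~\ref{sec:prop} are needed only for Theorem~\ref{thm:B}.

\section{Profinite topologies}\label{sec:top}

The cosets of the finite-index normal subgroups of a group form a basis of its \emph{profinite topology}. A subgroup is separable exactly when it is closed, and all homomorphisms are continuous. We write $\overline X$ for the closure of a subset $X$.

\begin{lemma}\label{lem:pullback}
Let $G$ be residually finite, let $g\in G$, and let $\pi\colon G\to H$ be a homomorphism. Suppose that $\pi(g)$ has infinite order and that every subgroup of $\langle\pi(g)\rangle$ is closed in $H$. Then $\langle g\rangle$ is closed in $G$.
\end{lemma}

\begin{proof}
Let $h\in\overline{\langle g\rangle}$. By continuity $\pi(h)\in\langle\pi(g)\rangle$, so after multiplying $h$ by a power of $g$ we may assume that $\pi(h)=1$. We show that $h=1$.

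Let $N\unlhd G$ have finite index $m$. Since $\langle g\rangle$ is the union of the cosets $g^i\langle g^m\rangle$ with $0\leq i<m$, we have $h\in g^i\overline{\langle g^m\rangle}$ for one such $i$. Applying $\pi$ gives $1\in\pi(g)^i\langle\pi(g)^m\rangle$, which forces $i=0$. Hence $h\in\overline{\langle g^m\rangle}\subseteq N$. As $N$ was arbitrary, $h=1$.
\end{proof}

\begin{lemma}\label{lem:unipotent}
Let $B\in\Mat_d(\Z)$ satisfy $B\neq0$ and $B^2=0$. Then $I+B$ has infinite order, and every subgroup of $\langle I+B\rangle$ is closed in $\GL_d(\Z)$.
\end{lemma}

\begin{proof}
We have $(I+B)^n=I+nB$ for all $n\in\Z$. So the order is infinite, and every subgroup of $\langle I+B\rangle$ has the form $I+L$ for an additive subgroup $L$ of $\Mat_d(\Z)$. Let $A\in\GL_d(\Z)$ lie outside $I+L$. As $\Mat_d(\Z)/L$ is a finitely generated abelian group, $A-I\notin L+q\Mat_d(\Z)$ for some $q\geq1$. Reduction modulo $q$ then separates $A$ from $I+L$.
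\end{proof}

\section{Graph products}\label{sec:gp}

Let $G$ be the graph product of the groups $G_v$ over a graph $\Gamma$ with vertex set $V$. For $S\subseteq V$, let $G_S$ be the graph product over the subgraph induced by $S$. Killing the vertex groups outside $S$ gives a left inverse $\rho_S\colon G\to G_S$ of the natural map $G_S\to G$, so we regard $G_S$ as a subgroup of $G$. In particular we have projections $\rho_v\colon G\to G_v$. Put
\[
K=\bigcap_{v\in V}\ker\rho_v,\qquad
O(v)=\{w\in V\mid w\neq v \text{ and $w$ is not adjacent to $v$}\}.
\]

A \emph{shortest word} for $g\in G$ is an expression $g=a_n\cdots a_1$ with $a_i\in G_{v_i}$ and $n$ minimal. Its letters $a_i$ are non-trivial, and
\begin{equation}\label{eq:between}
\text{if $j<i$ and $v_j=v_i$, then $v_l\in O(v_i)$ for some $l$ with $j<l<i$.}
\end{equation}
Indeed, it suffices to check this for consecutive occurrences of a vertex. If it failed there, $a_j$ would commute with every letter between it and $a_i$, and merging the two would shorten the word.

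\subsection{A representation over $\Z[t]$}

For the rest of this section $\Gamma$ is finite. Choose a quotient $Q_v$ of each $G_v$, and write $\bar a\in Q_v$ for the image of $a\in G_v$. Let $\Z[Q_v][t]$ be the ring of polynomials in $t$ over the integral group ring of $Q_v$. Let $\varepsilon\colon\Z[Q_v][t]\to\Z[t]$ be the $\Z[t]$-linear map that reads off the coefficient of $1\in Q_v$. Set
\[
M=\bigoplus_{v\in V}\Z[Q_v][t],\qquad
\sigma_v(x)=t\sum_{w\in O(v)}\varepsilon(x_w)\quad\text{for } x=(x_w)_{w\in V}\in M.
\]
We let $a\in G_v$ change only the coordinate at $v$, by the rule
\begin{equation}\label{eq:action}
(ax)_v=\bar a\,x_v+\sigma_v(x)\,(1-\bar a).
\end{equation}
In other words, $a$ leaves $\sigma_v(x)$ unchanged and multiplies $x_v-\sigma_v(x)$ by $\bar a$. So this is a $\Z[t]$-linear action of $G_v$. If $u$ and $v$ are adjacent, the rule for $G_v$ does not involve $x_u$ and the rule for $G_u$ does not involve $x_v$, so the two actions commute. We therefore obtain an action of $G$ on $M$.

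Modulo $t$, an element $g\in G$ simply multiplies each $x_v$ by the image of $\rho_v(g)$ in $Q_v$. In particular, $K$ acts trivially on $M/tM$.

\begin{lemma}\label{lem:degree}
Let $a_n\cdots a_1$ be a shortest word for $g\in K\setminus\{1\}$, and suppose that $\bar a_i\neq1$ for all $i$. Then $g$ acts non-trivially on $M$.
\end{lemma}

\begin{proof}
Call a non-zero polynomial in $\Z[Q_v][t]$ \emph{positive} if $\varepsilon$ is positive on its leading coefficient. Start from the vector whose coordinates all equal $1$, and apply $a_1,\dots,a_n$ in turn. We claim that all coordinates stay positive, and that step $i$ raises the degree at $v_i$ to a value greater than the degree at every vertex of $O(v_i)$. The final vector then has a non-constant coordinate, which proves the lemma.

Assume the claim for the steps before $i$. Let $x$ be the vector they produce, and put $v=v_i$. We first find $w\in O(v)$ with $\deg x_w\geq\deg x_v$.
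\begin{itemize}
\item If no earlier step was at $v$, then $x_v=1$ and any $w\in O(v)$ will do. One exists by \eqref{eq:between}, because $v$ occurs at least twice in the word: otherwise $\rho_v(g)=a_i\neq1$.
\item If $j$ is the last earlier step at $v$, then \eqref{eq:between} gives a step between $j$ and $i$ at some $w\in O(v)$. As $v\in O(w)$, that step made the degree at $w$ exceed the degree at $v$. Since then the former has not decreased and the latter has not changed.
\end{itemize}
By positivity, the leading terms in the sum defining $\sigma_v(x)$ cannot cancel. So $\sigma_v(x)$ has leading term $ct^D$, where $c>0$ and
\[
D=1+\max_{w\in O(v)}\deg x_w>\deg x_v.
\]
By \eqref{eq:action}, the new coordinate at $v$ has leading term $c(1-\bar a_i)t^D$. It is positive because $\bar a_i\neq1$, and the claim follows.
\end{proof}

\begin{proposition}\label{prop:key}
Suppose that $\Gamma$ is finite and the vertex groups are residually finite. For every $g\in K\setminus\{1\}$ there is a homomorphism $\pi\colon G\to\GL_d(\Z)$ such that $\pi(g)=I+B$ with $B\neq0$ and $B^2=0$.
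\end{proposition}

\begin{proof}
Choose finite quotients $Q_v$ in which all the letters of a shortest word for $g$ survive. Then $g$ acts trivially on $M/tM$ but, by Lemma~\ref{lem:degree}, not on $M$. So there is a largest $k\geq1$ with $(g-1)M\subseteq t^kM$. Let $\pi$ be the action of $G$ on $M/t^{k+1}M$, which is a free abelian group of finite rank. The matrix $B=\pi(g)-I$ is non-zero by the choice of $k$, and $B^2=0$ because $(g-1)^2M\subseteq t^{2k}M\subseteq t^{k+1}M$.
\end{proof}

\section{Separability in the profinite topology}\label{sec:profinite}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Any two elements $g,h\in G$ lie in $G_S$ for some finite $S\subseteq V$. A homomorphism from $G_S$ to a finite group that separates $h$ from $\langle g\rangle$ extends to $G$ by composing with $\rho_S$. So we may assume that $\Gamma$ is finite.

A non-trivial element of $G$ survives either in a vertex group or, by Proposition~\ref{prop:key}, in some $\GL_d(\Z)$. These groups are residually finite, hence so is $G$.

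Let $g\in G$. If some $\rho_v(g)$ has infinite order, then $\langle g\rangle$ is closed by Lemma~\ref{lem:pullback} applied to $\rho_v$, because $G_v$ is CSS. Otherwise $f=g^m$ lies in $K$ for some $m\geq1$. If $f=1$, then $\langle f\rangle$ is closed by residual finiteness. If $f\neq1$, then Proposition~\ref{prop:key} and Lemma~\ref{lem:unipotent} provide a homomorphism to which Lemma~\ref{lem:pullback} applies, and again $\langle f\rangle$ is closed. Being a finite union of cosets of $\langle f\rangle$, the subgroup $\langle g\rangle$ is closed too.
\end{proof}

\section{Unique roots and radicals}\label{sec:roots}

A group has \emph{unique roots} if $x^n=y^n$ with $n\geq1$ implies $x=y$. Such a group is torsion-free. For $g\neq1$, let $\plog(g)$ be the largest $n$ for which $g$ is an $n$-th power, if there is a largest one. The class $\Ups$ of \cite{bf} consists of the groups with unique roots in which $\plog(g)$ exists and $\plog(g^m)=m\plog(g)$ for all $g\neq1$ and $m\geq1$. The \emph{radical} of $g\in G$ is the set
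\[
\Rad(g)=\{x\in G\mid x^a\in\langle g\rangle\text{ for some }a\geq1\}.
\]
The following description is due to Berlai and Ferov \cite[Section 9]{bf}. We include its proof for completeness.

\begin{lemma}\label{lem:radical}
A torsion-free group belongs to $\Ups$ if and only if $\Rad(g)$ is an infinite cyclic subgroup for every $g\neq1$.
\end{lemma}

\begin{proof}
In a group from $\Ups$, write $g=r^{\plog(g)}$, so that $\langle r\rangle\subseteq\Rad(g)$. Let $1\neq x\in\Rad(g)$. Inverting $x$ if necessary, we have $x^a=g^b$ with $a,b\geq1$. Write $x=s^{\plog(x)}$ and put $n=\plog(x^a)=a\plog(x)=b\plog(g)$. Then $s^n=r^n$, so $s=r$ and $x\in\langle r\rangle$.

Conversely, let $\Rad(g)=\langle r\rangle$ with $g=r^n$ and $n\geq1$. For $m\geq1$ all roots of $g^m$ lie in $\langle r\rangle$. Hence they are unique, and $\plog(g^m)=mn$.
\end{proof}

\begin{proposition}\label{prop:ups}
A graph product $G$ of groups in $\Ups$ belongs to $\Ups$.
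\end{proposition}

\begin{proof}
Suppose first that $\Gamma$ is finite, and form $M$ with $Q_v=G_v$. It is a free $\Z[t]$-module with basis $\Omega=\bigsqcup_vG_v$. For $y\in G$, let $P_y$ be the permutation matrix of left multiplication by $\rho_v(y)$ on each $G_v\subseteq\Omega$. Then $y$ acts as $P_y+tF$ for a matrix $F$ with finitely many non-zero entries: this holds in the vertex groups by \eqref{eq:action}, and it passes to products. By Lemma~\ref{lem:degree}, each $z\in K\setminus\{1\}$ thus acts as
\begin{equation}\label{eq:leading}
I+t^kC\pmod{t^{k+1}}
\end{equation}
for a unique $k\geq1$ and a unique integer matrix $C\neq0$, which has finitely many non-zero entries.

\smallskip
\emph{Unique roots.} Suppose that $x^n=y^n$ with $x\neq y$. The vertex groups have unique roots, so $z=y^{-1}x$ lies in $K\setminus\{1\}$. Let $C$ be as in \eqref{eq:leading} and put $P=P_y$. From $(yz)^n=y^n$ we get $(y^{1-n}zy^{n-1})\cdots(y^{-1}zy)z=1$, and the coefficient of $t^k$ gives
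\begin{equation}\label{eq:sum}
\sum_{i=0}^{n-1}P^{-i}CP^i=0.
\end{equation}
Conjugating by $P$ and subtracting shows that $P^{-n}CP^n=C$. So $P^n$ permutes the finitely many elements of $\Omega$ that index a non-zero row or column of $C$. As the vertex groups are torsion-free, every finite orbit of $P$ is a fixed point. Hence $P$ fixes these elements, and $P^{-1}CP=C$. Now \eqref{eq:sum} reads $nC=0$, a contradiction.

\smallskip
\emph{Radicals.} Let $g\neq1$ and $R=\Rad(g)$. Non-trivial elements $x,y\in R$ have a common power $x^a=y^b\neq1$. Then $(yxy^{-1})^a=x^a$, so $x$ and $y$ commute by uniqueness of roots. Thus $R$ is a torsion-free abelian group of rank one.

If $\rho_v(g)\neq1$ for some $v$, then $\rho_v$ embeds $R$ in the cyclic group $\Rad(\rho_v(g))$. Otherwise $R\subseteq K$. Replacing $z$ by a non-trivial power $z^a$ in \eqref{eq:leading} keeps $k$ and multiplies $C$ by $a$. So all non-trivial elements of $R$ have the same $k$, and taking the coefficient of $t^k$ embeds $R$ in a free abelian group. In both cases $R$ is infinite cyclic, and Lemma~\ref{lem:radical} applies.

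\smallskip
Now let $\Gamma$ be arbitrary. Any two elements lie in some $G_S$ with $S$ finite, so $G$ has unique roots. If $g\in G_S$ and $x^a\in\langle g\rangle$ with $a\geq1$, then $\rho_S(x)^a=x^a$, and so $x=\rho_S(x)\in G_S$. Therefore $g$ has the same radical in $G$ as in $G_S$, and Lemma~\ref{lem:radical} applies again.
\end{proof}

\section{Separability in the pro-$p$ topology}\label{sec:prop}

Fix a prime $p$. In this section closures are taken in the \emph{pro-$p$ topology}, which is defined by the normal subgroups of $p$-power index. A group is \emph{residually $p$} if its trivial subgroup is closed. A subgroup $C\leq G$ is \emph{$p$-isolated} if $x^q\in C$ implies $x\in C$ for all $x\in G$ and all primes $q\neq p$, or equivalently for all $q\geq1$ prime to $p$. The group $G$ is \emph{$p$-CSS} if its $p$-isolated cyclic subgroups are closed.

The next lemma takes the place of Lemma~\ref{lem:pullback}.

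\begin{lemma}\label{lem:pullback-p}
Let $\pi\colon G\to H$ be a homomorphism between residually $p$ groups, and let $g\in G$. If $\pi(g)$ has infinite order, then $\pi$ is injective on the subgroup $\overline{\langle g\rangle}$.
\end{lemma}

\begin{proof}
Let $h\in\overline{\langle g\rangle}$ satisfy $\pi(h)=1$, and let $N\unlhd G$ have $p$-power index $m$. Choose $N'\unlhd H$ of $p$-power index with $\pi(g)^m\notin N'$. The order of $\pi(g)$ modulo $N'$ is a power of $p$ that does not divide $m$, so it is a multiple of $m$. Now $h\in g^i(N\cap\pi^{-1}(N'))$ for some $i$. Then $\pi(g)^i\in N'$, so $m$ divides $i$ and $h\in N$. As $N$ was arbitrary, $h=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Proposition~\ref{prop:ups} it remains to show that $G$ is $p$-CSS. A $p$-isolated subgroup of $G$ contained in $G_S$ is $p$-isolated in $G_S$, so as in Section~\ref{sec:profinite} we may assume that $\Gamma$ is finite. The vertex groups are torsion-free and $p$-CSS, hence residually $p$.

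In the proof of Proposition~\ref{prop:key} we may therefore take the $Q_v$ to be finite $p$-groups. The kernel of $G\to\prod_vQ_v$ then has $p$-power index. It acts trivially on $M/tM$, so $\pi$ sends its elements to matrices $I+A$ with $A^{k+1}=0$. By the binomial theorem, such matrices have $p$-power order modulo any power of $p$. Thus
\begin{equation}\label{eq:pgroup}
\text{the image of $\pi(G)$ in $\GL_d(\Z/p^j\Z)$ is a $p$-group for every $j\geq1$.}
\end{equation}
In particular $\pi(G)$ is residually $p$. Every non-trivial element of $G$ survives under such a $\pi$ or under some $\rho_v$, so $G$ is residually $p$.

Let $\langle g\rangle$ be non-trivial and $p$-isolated, and let $h\in\overline{\langle g\rangle}$. It suffices to find a homomorphism $\pi$ onto a residually $p$ group such that $\pi(g)$ has infinite order and
\begin{equation}\label{eq:goal}
\pi(h)^q=\pi(g)^n\quad\text{for some $n\in\Z$ and some $q\geq1$ prime to $p$.}
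\end{equation}
Indeed, Lemma~\ref{lem:pullback-p} then gives $h^q=g^n$, and $p$-isolation gives $h\in\langle g\rangle$.

Suppose that $\rho_v(g)\neq1$ for some $v$, and take $\pi=\rho_v$. By Lemma~\ref{lem:radical} we can write $\Rad(\pi(g))=\langle r\rangle$ and $\pi(g)=r^{qp^s}$ with $q\geq1$ prime to $p$. The subgroup $\langle r^{p^s}\rangle$ is $p$-isolated in $G_v$, because it is $p$-isolated in $\langle r\rangle$ and all roots of its elements lie in $\langle r\rangle$. So it is closed. It contains $\pi(g)$, hence also $\pi(h)$, and \eqref{eq:goal} follows.

Otherwise $g\in K$, and we take $\pi$ from Proposition~\ref{prop:key}, chosen as above, with $\pi(g)=I+B$. By \eqref{eq:pgroup}, the matrix $A=\pi(h)-I$ lies in $\Z B+p^j\Mat_d(\Z)$ for every $j$. Its image in the finitely generated abelian group $\Mat_d(\Z)/\Z B$ is thus divisible by every power of $p$, and so has finite order $q$ prime to $p$. Write $qA=nB$. Then $A^2=0$, and $\pi(h)^q=I+qA=\pi(g)^n$, as required.
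\end{proof}

\end{document}
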